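\documentclass[conference]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\BC}{\mathrm{BC}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1.}\ }

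\begin{document}
\title{Reed--Muller Codes on Finite-State Channels:\\
Block Error and the Need for Scrambling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pfister, Kashyap, Chamberland and Reeves showed that Reed--Muller (RM) codes with random affine scrambling achieve the symmetric capacity of injective indecomposable finite-state channels (FSCs) under bit-error probability. They asked whether the scrambling can be removed and whether the block-error probability vanishes.

We prove that the RM code itself, with no scrambling, has vanishing block-error probability at all positive rates below the symmetric capacity whenever the output law of the channel identifies an odd parity of the input. This covers asymmetric memoryless channels, Gilbert--Elliott channels and intersymbol interference. For a general binary-input indecomposable FSC we prove a dichotomy. If the channel cannot tell an input from its complement, then every RM coset fails. Otherwise, flipping an arbitrarily small random fraction of the code bits gives vanishing block error up to the symmetric capacity. A two-tap scrambler succeeds in both cases.
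\end{abstract}

\section{Introduction}

Reed--Muller (RM) codes achieve the capacity of every binary memoryless symmetric (BMS) channel. This was proved for erasures in~\cite{KKMPSU}, for bit error in~\cite{RP}, and for block error in~\cite{AS}.

Pfister, Kashyap, Chamberland and Reeves~\cite{PKCR} extended the theory to indecomposable finite-state channels (IFSCs). Their theorem gives vanishing bit error at rates below the symmetric capacity. It assumes that the channel is injective, and it passes each block of code bits through an independent random affine bijection known to the receiver. Their first two open problems are to remove this scrambling and to obtain block error. This paper obtains block error on every binary-input IFSC. It also shows that scrambling is unnecessary on the standard examples, but cannot be dropped in general.

There are two obstacles. Without scrambling, the inputs that surround a code bit are code bits too, so they cannot be treated as independent noise. Also, a channel with memory may hide a long input pattern almost completely. For example, adding a run of ones to the input may affect the output law only at the ends of the run. The proof has three parts.

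\vspace{1mm}
\noindent\emph{(i) The code supplies its own randomness.}
Split a word of length $2^m$ into $2^h$ interleaved phases, as in~\cite{PKCR}, but take $h\approx m^{2/3}$. A few neighboring phases of a random RM codeword are then exactly i.i.d.\ outside a small set of positions. However, once a small fraction of the phases is revealed, every other phase lies in a known coset of an RM code of nearly the original rate. Each phase thus behaves like a word from a random coset.

\vspace{1mm}
\noindent\emph{(ii) Decision feedback from sparse side information.}
We decode the phases one at a time, using the BMS theorem of~\cite{AS} as a black box. This recovers the whole codeword from the channel output and a random set of revealed positions. Apart from the two ends of the word, each position is revealed with probability only $\exp(-\Omega(m^{1/3}))$.

\vspace{1mm}
\noindent\emph{(iii) Removing the side information.}
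A competitor at distance $\Delta$ from the transmitted word differs from it in very few revealed positions, and those differences determine it. Hence there are only $e^{\Delta/m^7}$ relevant competitors at distance $\Delta$. A few output windows, withheld from the decoder in (ii), reject all of them.

\begin{thm}[Informal]
Fix a binary-input IFSC with symmetric capacity $C$, and RM codes whose rates tend to $R\in(0,C)$. The block-error probability vanishes
\begin{enumerate}
\item with no scrambling, if the output law identifies an odd parity of the input;
\item with a sparse random coset, if and only if the channel is not invariant under complementing its input;
\item with a two-tap scrambler, always.
\end{enumerate}
\end{thm}

\noindent
The precise statement is Theorem~\ref{thm:main}. Every injective channel falls on the positive side of the second item.

\section{Brief History of RM Codes and Decision Feedback}

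The results of~\cite{KKMPSU,RP,AS} concern symmetric channels; see~\cite{PR} for a unified account. Asymmetric channels are usually handled by passing to a random coset. We know of no earlier capacity theorem for the RM code itself on such a channel, even without memory. Non-binary memoryless channels are treated in~\cite{RPq}, on which~\cite{PKCR} builds. Multiple-access channels are treated in~\cite{ASAU}.

The passage from bit error to block error in~\cite{KKMPU,AS} forms a list of nearby codewords and takes a union bound over it. Our last step has the same outline, but the bound on the list comes from the revealed positions. Withholding a little independent randomness for a final step is the sprinkling method of random graph theory. We use the weight bound of Samorodnitsky and Sberlo~\cite{SS} to control atypical input windows.

For channels with memory, interleaving with decision feedback is classical~\cite{MB,PSS,LC}. In those schemes the interleaved codes are chosen separately, and the process starts from known symbols or low-rate levels. Here the interleaves belong to one RM codeword and no symbols are known in advance. Other code families for such channels include polar codes~\cite{ST} and spatially coupled codes; see~\cite{Kasai} for a recent reduction to BMS channels in the latter setting.

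\subsection{Organization}

Section~\ref{sec:background} defines the channel classes and recalls facts about RM codes. Section~\ref{sec:memoryless} states the two external results that we use. Section~\ref{sec:main} presents the intermediate results and the main theorem. Section~\ref{sec:conclusion} lists what remains open. The longer proofs are in the appendices.

\section{Background}\label{sec:background}

\subsection{Preliminaries}

Information is measured in bits. We write $[n]=\{0,\dots,n-1\}$ and $x_a^b=(x_a,\dots,x_b)$. The Hamming weight is $|x|$, and $\one$ is the all-ones word. Binary words are added over $\F_2$. Distances between laws are in total variation, and
\[
\BC(P,Q)=\sum_y\sqrt{P(y)Q(y)}
\]
is the Bhattacharyya coefficient. Asymptotic statements refer to $m\to\infty$, and we assume throughout that $m$ is large.

\subsection{Finite-State Channels and Identifiability}

An FSC has a finite state set $\cS$, a finite output alphabet, and a kernel $P(y,s'\,|\,x,s)$ giving the law of $(Y_t,S_{t+1})$ from $(X_t,S_t)$. All our channels have binary inputs and are \emph{indecomposable}~\cite{Gallager}: the effect of $S_0$ on the law of $S_j$ tends to zero as $j\to\infty$, uniformly in the input. The Dobrushin coefficient is submultiplicative, so there are $K<\infty$ and $\rho<1$ such that any two state distributions are within $K\rho^j$ after $j$ common inputs.

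For $x\in\F_2^{\Z}$, starting the channel at a time tending to $-\infty$ defines a law $W_x$ for the two-sided output. The map $x\mapsto W_x$ commutes with shifts. The marginal $W_x^I$ on a finite interval $I$ is continuous in $x$ for the product topology. When $x$ is a finite word, we extend it by zeros.

\begin{lem}\label{lem:decouple}
Fix an input $x$, an initial state distribution, and $a\ge\lambda$. Given the outputs before time $a-\lambda$, the law of $Y_a^b$ is within $K\rho^\lambda$ of $W_{x'}^{[a,b]}$ for every $x'$ that agrees with $x$ on $[a-\lambda,b]$. Consequently, the outputs on $k$ intervals separated by gaps of length at least $\lambda$ are within $kK\rho^\lambda$ of the corresponding product law. If the first interval starts before time $\lambda$, it keeps its actual law in this product.
\end{lem}
\begin{proof}
The two laws of $S_a$ arise from two laws of $S_{a-\lambda}$ through the same $\lambda$ inputs. For the second claim, couple the intervals from left to right.
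\end{proof}

In the \emph{stationary process}, $X$ is a two-sided i.i.d.\ uniform sequence and $Y\sim W_X$. Let $\pi$ be the law of its state at any fixed time. The symmetric capacity is
\[
C=\lim_{n\to\infty}\tfrac1n I(X_0^{n-1};Y_0^{n-1}).
\]

\begin{defn}
A sequence of codes is \emph{reliable} if there are decoders, not depending on $S_0$, whose block-error probability tends to zero for every value of $S_0$. The probability is averaged over a uniform codeword and over the scrambler, if there is one.
\end{defn}

\begin{defn}
A channel is \emph{complement-blind} if $W_{x+\one}=W_x$ for all $x\in\F_2^{\Z}$.
\end{defn}

In~\cite{PKCR}, a channel is called injective if, for large $n$, the $2^n$ laws of $Y_0^{n-1}$ given $X_0^{n-1}$, with $S_0\sim\pi$, are linearly independent. These laws are averages of $W_x^{[n]}$ over uniform past inputs. On a complement-blind channel they coincide for complementary words, so such a channel is not injective.

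\begin{defn}
An \emph{odd parity} is a vector $p=(p_0,\dots,p_e)$ over $\F_2$ of odd weight with $p_0=p_e=1$. It acts on words by
\[
(px)_t=\sum_{j=0}^e p_jx_{t-j}.
\]
A channel is \emph{identifiable} (through $p$) if there is a set $\cE\subseteq\F_2^{\Z}$ of uniform measure one such that, for $x,x'\in\cE$,
\[
W_x=W_{x'}\ \Longrightarrow\ (px)_0=(px')_0 .
\]
\end{defn}

The basic case is $p=(1)$, where the output law determines the input almost everywhere.

\begin{rem}\label{rem:examples}
The following channels are identifiable through $p=(1)$.

(a) Every memoryless channel with $C>0$, such as the Z-channel. More generally, take any channel whose state evolves independently of the input and whose state-averaged channel has positive capacity, such as a Gilbert--Elliott channel with mean crossover probability other than $1/2$. In these cases the law of $Y_0$ determines $x_0$.

(b) Every intersymbol-interference channel $Y_t=\sum_j \phi_jX_{t-j}+\xi_t$, with a nonzero finite real filter $\phi$ and i.i.d.\ noise taking finitely many real values. If $W_x=W_{x'}$, then the real difference $x-x'$ takes values in $\{0,\pm1\}$ and satisfies a linear recurrence, so it is periodic. If it is nonzero, then $x$ is constant along an arithmetic progression. The set of such $x$ has measure zero.
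\end{rem}

\begin{rem}\label{rem:blind}
Let $Y_t=X_t+S_t$ over $\F_2$, where $(S_t)$ is a binary Markov chain that changes value with probability $\sigma\in(0,1/2)$. This channel has $C=1-H_2(\sigma)>0$, where $H_2$ is the binary entropy, and it is complement-blind. RM codes of order at least one fail on it even if the receiver knows $S_0$. Indeed, complementing the second half of a codeword gives another codeword and changes every likelihood by a factor $(\sigma/(1-\sigma))^{\pm1}$.
\end{rem}

\subsection{Reed--Muller Codes}

Let $N=2^m$, and identify each time $t\in[N]$ with its binary expansion in $\F_2^m$. The code $\RM(r,m)$ consists of the evaluations of polynomials of degree at most $r$. It is $\{0\}$ if $r<0$ and the whole space if $r\ge m$.

Call a set of positions \emph{independent} if the code projects onto all words on that set. A uniform word from any coset is i.i.d.\ uniform on such a set. We use the following standard facts~\cite{MS}. Nonzero codewords have weight at least $2^{m-r}$. Any set of fewer than $2^{r+1}$ positions is independent. Every Hamming ball of radius $r$ in $\F_2^m$ is an information set. Finally, the rates tend to $\Phi(z)\in(0,1)$ exactly when
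\begin{equation}\label{eq:clt}
r=m/2+(z/2+o(1))\sqrt m,
\end{equation}
where $\Phi$ is the standard normal distribution function.

Given $h$, write $t=u+2^hw$ with $u\in[2^h]$. We call $u$ the \emph{phase} and $w$ the \emph{block} of $t$, and identify $t$ with $(u,w)$.

\begin{lem}\label{lem:uniform}
Let $U\subseteq[2^h]$ have at most $2^\ell$ elements, and let $B\subseteq\F_2^{m-h}$ be a Hamming ball of radius $r-\ell$. Then $U\times B$ is independent for $\RM(r,m)$.
\end{lem}
\begin{proof}
Every function on $U$ is the restriction of a polynomial of degree at most $\ell$, and every function on $B$ is the restriction of one of degree at most $r-\ell$. Their products span the functions on $U\times B$.
\end{proof}

\section{Results for Memoryless Channels}\label{sec:memoryless}

\begin{thm}[{Abbe and Sandon~\cite[Thm.~1]{AS}}]\label{thm:AS}
Fix a BMS channel. If the rates of a sequence of RM codes of lengths $2^n\to\infty$ have limit superior below its capacity, then their block-error probability is at most $2^{-2^{\Omega(\sqrt n)}}$.
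\end{thm}

We need this in the syndrome form familiar from source coding with side information~\cite{Wyner}.

\begin{cor}\label{cor:syndrome}
Let $(Z_w,O_w)_{w\in[2^n]}$ be i.i.d.\ copies of a fixed finite-valued pair $(Z_0,O_0)$, where $Z_0$ is a bit. Let $\cD$ be RM codes of length $2^n$ whose rates tend to a limit below $1-H(Z_0|O_0)$. Then the vector $Z$ can be recovered from $O$ and the coset $Z+\cD$ with failure probability at most $2^{-2^{\Omega(\sqrt n)}}$.
\end{cor}
\begin{proof}
A uniform element of the coset has the form $c+Z$, with $c$ uniform in $\cD$ and independent of $(Z,O)$. The channel $c_w\mapsto(c_w+Z_w,O_w)$ is BMS with capacity $1-H(Z_0|O_0)$. Decoding $c$ gives $Z$.
\end{proof}

\begin{thm}[{Samorodnitsky and Sberlo~\cite[Prop.~1.3]{SS}}]\label{thm:SS}
An RM code of rate $R\in(0,1)$ has $O\big((1-R^*)^{-2i\ln2}\big)$ words of weight $i$, for all $i$, where $R^*=R+o(1)$.
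\end{thm}

Suppose that the rates of $\RM(r,m)$ tend to $R\in(0,1)$. For each fixed $j$, the rates of $\RM(r+j,m)$ also tend to $R$, and the minimum distances grow. So there is a $\theta\in(0,1)$, depending only on $R$, such that for each fixed $j$ and all large $m$,
\begin{equation}\label{eq:enum}
\sum_{c\in\RM(r+j,m)}\theta^{|c|}\le2 .
\end{equation}

\section{RM Codes on FSCs via Sparse Side Information}\label{sec:main}

\subsection{Odd Parities of RM Codewords}

Fix an odd parity $p=(p_0,\dots,p_e)$, and let $k_0$ be the least integer with $2^{k_0}>e$. For a word $f$ of length $2^n$, the word $pf$ is indexed by $e\le t<2^n$.

The \emph{level} of $t$ is the least $k\ge k_0$ with $t\bmod 2^k\ge e$. Thus $t$ has level at most $k$ exactly when $[t-e,t]$ lies inside one dyadic interval of length $2^k$. The positions of level $k$ form at most $2^{k_0}$ residue classes modulo $2^k$. We call these classes \emph{cells} and identify each with $\F_2^{n-k}$. For $p=(1)$ there is just one cell.

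\begin{lem}\label{lem:levels}
Let $0\le d<n-k_0$ and $f\in\RM(d,n)$.
\begin{enumerate}
\item If $pf$ vanishes at all levels below $k$, then its restriction to each cell of level $k$ lies in $\RM(d-k+k_0+1,n-k)$.
\item If $f\ne0$, then $|pf|\ge2^{n-d-k_0-1}$.
\item There is a random set $J$, not depending on $f$, with the following properties. For any $k$, if $pf$ vanishes at all levels below $k$ and at the positions of $J$ of level at least $k$, then $f=0$. A position of level $k$ belongs to $J$ with probability at most $e^{-2s^2/n}$, provided that
\[
s=(n+k)/2-d-k_0-1>0 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix~\ref{app:levels}.
\end{proof}

\subsection{Decision Feedback}

From now on $\cC_m=\RM(r,m)$, with $r=r_m$, has rates tending to $R\in(0,1)$. The input $X$ is uniform on a known coset of $\cC_m$, possibly $\cC_m$ itself, and $Y$ is the channel output. Set
\[
h=\lceil m^{2/3}\rceil,\qquad \lambda=m^2,\qquad q=m^{-3}.
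\]
Positions in $[2^h,N-2^h)$ are called \emph{inner}. Each position of $[N]$ is \emph{marked} independently with probability $q$. Let $Y^\circ$ be the outputs at distance more than $3\lambda/2$ from every mark.

\begin{prop}\label{prop:recover}
Let $R<C$ and let $p$ be any odd parity. There are auxiliary random variables $\omega$, which include the marks and are independent of $(X,Y)$, a set $G=G(\omega)\subseteq[e,N)$, and a map $\Dec$ such that
\begin{gather*}
\Pr(t\in G)\le\eta\quad\text{for every inner }t,\\
\Pr\big(\Dec(\omega,Y^\circ,(pX)_G)\ne X\big)\le\eta,
\end{gather*}
where $\eta=\exp(-\Omega(m^{1/3}))$. The bounds are uniform over cosets and initial states.
\end{prop}
\begin{proof}
See Appendix~\ref{app:recover}.
\end{proof}

This proposition holds for every IFSC. Identifiability enters only through the next lemma.

\subsection{Separating Typical Codewords}

\begin{lem}\label{lem:separate}
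Suppose that the channel is identifiable through $p$. There are constants $n_0$, $\gamma>0$ and $\kappa>0$, and subsets $\cT_m$ of the coset with $\Pr(X\in\cT_m)\to1$, such that the following holds. Any distinct $x,x'\in\cT_m$ have at least $\kappa|p(x+x')|$ inner positions $t$ with
\begin{equation}\label{eq:separate}
\BC\big(W_x^{I_t},W_{x'}^{I_t}\big)\le1-\gamma,\qquad I_t=[t-n_0,t+n_0].
\end{equation}
\end{lem}
\begin{proof}
See Appendix~\ref{app:separate}.
\end{proof}

\subsection{Main Result}

\begin{thm}\label{thm:main}
Fix a binary-input IFSC with symmetric capacity $C$, and let $\cC_m=\RM(r_m,m)$ have rates tending to $R\in(0,1)$. Fix any $\delta\in(0,1/2]$. Let $a_t$ and $\beta_t$ be independent Bernoulli$(\delta)$ bits known to the receiver.
\begin{enumerate}
\item[(a)] \emph{No scrambling.} If $R<C$ and the channel is identifiable, then $\cC_m$ is reliable, and so is every sequence of its cosets.
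\item[(b)] \emph{Dichotomy for cosets.} If $R<C$ and the channel is not complement-blind, then sending $c+\beta$ for $c\in\cC_m$ is reliable. If the channel is complement-blind, then no sequence of cosets is reliable; when $S_0\sim\pi$, every code bit has error probability $1/2$.
\item[(c)] \emph{Every channel.} If $R<C$, then sending
\[
X_t=c_t+a_tc_{t-1}+\beta_t\qquad(c\in\cC_m,\ c_{-1}=0)
\]
is reliable.
\item[(d)] \emph{Information rate without scrambling.} For $X$ uniform on $\cC_m$ or on any coset, and any initial state,
\[
\tfrac1N I(X;Y)\to\min\{R,C\}.
\]
In particular, no sequence of cosets is reliable if $R>C$.
\end{enumerate}
\end{thm}
\begin{proof}
See Appendix~\ref{app:main}.
\end{proof}

\begin{rem}
On injective channels, part (b) upgrades the bit error of~\cite{PKCR} to block error and replaces affine scrambling by a translation. Fixing a good $\beta$ and letting $\delta\to0$ slowly also gives deterministic reliable cosets with representatives of weight $o(N)$, on every channel that is not complement-blind.
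\end{rem}

\section{Conclusion and Open Problems}\label{sec:conclusion}

Unscrambled RM codes do not achieve the symmetric capacity of every IFSC. For RM cosets, invariance under complementation is the only obstruction. For the RM code itself, the block-error threshold equals the symmetric capacity on all identifiable channels. Three questions remain.

\begin{itemize}
\item \emph{The zero coset in general.} Is $\cC_m$ itself reliable below $C$ on every channel that is not complement-blind? We do not prove this for channels that identify no odd parity, such as $Y_t=X_tX_{t-1}$. Nor do we claim that injectivity implies identifiability. For the unscrambled code on these remaining channels, we have only part (d), which gives $H(X|Y)=o(N)$.
\item \emph{Error decay.} We have not optimized the error probability. Does it decay exponentially in the minimum distance?
\item \emph{Complexity.} The proof analyzes maximum a posteriori (MAP) decoding and gives no efficient algorithm.
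\end{itemize}

\appendices

\section{Proof of Lemma~\ref{lem:levels}}\label{app:levels}

\step{Step 1: A degree bound}
Let $k_0\le j\le n$, and suppose that $pf$ vanishes at all levels up to $j$. We claim that, for every $u\in[2^j]$,
\begin{equation}\label{eq:degdrop}
w\mapsto f_{u+2^jw}\ \text{ has degree at most }d-j+k_0 .
\end{equation}

Let $\cV=\{\nu\in\F_2^{\Z}:p\nu=0\}$. Since $p_0=p_e=1$, an element of $\cV$ is a linear function of $\nu_0,\dots,\nu_{e-1}$. For each $w$, the word $(f_{u+2^jw})_{u\in[2^j]}$ is the restriction of some $\nu^{(w)}\in\cV$.

Let $E$ be the shift $(E\nu)_t=\nu_{t+1}$. Since $p$ has odd weight, $\one\notin\cV$, and so $1+E$ is invertible on $\cV$. The same is then true of
\[
A=\sum_{i=0}^{2^{j-k_0}-1}E^{i2^{k_0}}=(1+E)^{2^j-2^{k_0}} .
\]
Hence each coordinate of $\nu^{(w)}$ is a fixed linear combination of the values $(A\nu^{(w)})_a$ with $a\in[e]$. Such a value is the sum of $f$ over the subcube whose lowest $k_0$ bits are $a$, whose highest bits are $w$, and whose $j-k_0$ middle bits are free. Summing over $j-k_0$ variables lowers the degree by at least $j-k_0$. This proves~\eqref{eq:degdrop}.

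\step{Step 2: Parts 1 and 2}
On a cell of level $k$, the word $pf$ is a sum of functions $w\mapsto f_{u+2^kw}$. For $k=k_0$ these have degree at most $d$. For $k>k_0$ they are restrictions of the functions in~\eqref{eq:degdrop} with $j=k-1$. This gives part 1.

If $pf=0$, then~\eqref{eq:degdrop} with $j=n$ gives $f=0$, because $d-n+k_0<0$. So if $f\ne0$, there is a first level at which $pf$ is nonzero. Part 1 and the minimum distance of RM codes now give part 2.

\step{Step 3: Part 3}
In each cell of level $k$, choose a Hamming ball of radius $d-k+k_0+1$ with a uniformly random center. Let $J$ be the union of these balls. Each ball is an information set for the code in part 1. By induction on the level, the hypothesis of part 3 gives $pf=0$, and so $f=0$. The radius equals $(n-k)/2-s$, so Hoeffding's inequality gives the probability bound. \hfill$\square$

\section{Proof of Proposition~\ref{prop:recover}}\label{app:recover}

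Write $Z=pX$, and let $Z^{(u)}=(Z_{u+2^hw})_w$ be phase $u$ of $Z$, for $e\le u<2^h$.

\step{Step 1: Choose the phase code and the window}
Let $R=\Phi(z)$, and choose $\epsilon>0$ with $R'=\Phi(z+2\epsilon)<C$. Put
\[
d=\lfloor h/2-\epsilon\sqrt m\rfloor,\qquad \cD=\RM(r-d-1,m-h).
\]
By~\eqref{eq:clt}, the rate of $\cD$ tends to $R'$.

For an integer $L$, define the forward and backward observations
\[
O_t^+=(Z_{t-L}^{t-1},Y_{t-L}^{t+L}),\qquad O_t^-=(Z_{t+1}^{t+L},Y_{t-L}^{t+L}).
\]
In the stationary process, $H(Z_0|O_0^+)$ decreases to a limit $\xi$ as $L\to\infty$. The chain rule and stationarity give
\begin{align*}
(n-e)\xi&\le H(Z_e^{n-1}|Y_0^{n-1})\\
&\le H(X_0^{n-1}|Y_0^{n-1})=n(1-C)+o(n),
\end{align*}
so $\xi\le1-C$. Using the chain rule in the opposite order gives the same bound for $O_0^-$. We may therefore fix $L$ and $\alpha>0$ such that, in the stationary process,
\begin{equation}\label{eq:slack}
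H(Z_0|O_0^\pm)+\alpha<1-R'.
\end{equation}

\step{Step 2: Choose the revealed set}
Let $G$ be the union of the following four sets, restricted to $[e,N)$. They are chosen independently of the marks.

\emph{The set $G_1$.} Take the set $J\subseteq[e,2^h)$ from Lemma~\ref{lem:levels} for $\RM(d,h)$, and reveal all phases in $J$. Here $s\ge\epsilon\sqrt m-k_0-1$, so each position is included with probability $\exp(-\Omega(m/h))$.

\emph{The set $G_2$.} Take the set from Lemma~\ref{lem:levels} for $\RM(r,m)$, and reveal its positions of level greater than $h$. Here $s\ge h/3$, so each position is included with probability $\exp(-\Omega(h^2/m))$.

\emph{The set $G_3$.} Choose $u_0$ uniformly in $[e,2^h-L]$, and reveal the phases $u_0,\dots,u_0+L-1$. Each position is included with probability $O(2^{-h})$.

\emph{The set $G_4$.} Let $\ell=\lceil\log_2(4\lambda+1)\rceil$. Let $B\subseteq\F_2^{m-h}$ be a Hamming ball of radius $r-\ell$ with a uniformly random center. Call a block $w$ \emph{clean} if the integers $w-1$, $w$ and $w+1$ all lie in $B$, and reveal all blocks that are not clean. The radius exceeds $(m-h)/2$ by at least $h/3$. By Hoeffding's inequality, each inner position is included with probability $\exp(-\Omega(h^2/m))$.

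Both $m/h$ and $h^2/m$ are of order $m^{1/3}$. This proves the first bound of the proposition.

\step{Step 3: The set $G_1$ determines a coset for every phase}
Suppose that two words of the transmitted coset give the same values of $Z$ on $G_1$. Write their difference $g\in\cC_m$ as
\[
g(u,w)=\sum_A f_A(u)\,w^A,\qquad \deg f_A\le r-|A|,
\]
where $w^A$ runs over the monomials in the bits of $w$. For $u\ge e$,
\[
(pg)(u,w)=\sum_A(pf_A)_u\,w^A .
\]
Thus every $pf_A$ vanishes on $J$. If $|A|\ge r-d$, then $f_A\in\RM(d,h)$, and Lemma~\ref{lem:levels} gives $f_A=0$. So every phase $u\ge e$ of $pg$ lies in $\cD$. It follows that $Z_{G_1}$ determines the coset $Z^{(u)}+\cD$ for every $u\ge e$.

\step{Step 4: Decode one phase}
Fix the choices made in Step 2. Consider a phase $u\ge e+L$, and give the decoder the true values of the $L$ preceding phases. Put $t_w=u+2^hw$.

For clean $w$, the intervals $[t_w-2\lambda,t_w+2\lambda]$ are disjoint. They lie in $U\times B$, where $U$ is the set of their phases and $|U|\le2^\ell$. By Lemma~\ref{lem:uniform}, the inputs on these intervals are i.i.d.\ uniform. Complete the inputs on each interval to a two-sided sequence with fresh uniform bits, and apply Lemma~\ref{lem:decouple} to the output windows $[t_w-L,t_w+L]$. This shows that the pairs $(Z_{t_w},O_{t_w}^+)$, for clean $w$, are jointly within $2^{m-h}K\rho^\lambda$ of independent copies of the stationary pair.

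The decoder erases $O_{t_w}^+$ if a mark lies within $2\lambda$ of $t_w$. These events are independent and have probability at most $(4\lambda+1)q<\alpha$. Using extra coins, it raises the erasure probability to exactly $\alpha$. The unerased observations involve only outputs in $Y^\circ$.

For each $w$ that is not clean, the decoder draws an independent pair from the stationary law, also with erasure probability $\alpha$, and uses it in place of the true pair. Call the resulting vectors $(\widetilde Z,\widetilde O)$. They are within $2^{m-h}K\rho^\lambda$ of an i.i.d.\ sequence. By~\eqref{eq:slack}, its conditional entropy per symbol is below $1-R'$.

The vectors $\widetilde Z$ and $Z^{(u)}$ differ only in positions of $G_4$, where the decoder knows both. So it knows $\widetilde Z+Z^{(u)}$, and by Step 3 it knows the coset $\widetilde Z+\cD$. Corollary~\ref{cor:syndrome} recovers $\widetilde Z$, and hence $Z^{(u)}$, with failure probability at most
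\begin{equation}\label{eq:stage}
2^{-2^{\Omega(\sqrt m)}}+2^{m-h}K\rho^\lambda .
\end{equation}
The same argument with $O^-$ decodes a phase from the $L$ phases after it. We include all of the decoder's coins in $\omega$.

\step{Step 5: Decode the codeword}
Starting from $G_3$, decode the phases $u_0+L,\dots,2^h-1$ in increasing order. Then decode $u_0-1,\dots,e$ in decreasing order. The first erroneous stage has correct feedback, so the total failure probability is at most $2^h$ times~\eqref{eq:stage}. This is at most $\exp(-m^{1/3})$.

If no stage fails, then $Z$ is known at all levels up to $h$ and on $G_2$. By Lemma~\ref{lem:levels}, this determines $X$. None of the estimates depends on the coset or the initial state. \hfill$\square$

\section{Proof of Lemma~\ref{lem:separate}}\label{app:separate}

\step{Step 1: A local form of identifiability}
We claim that for every $\zeta>0$ there are $n_0\ge e$, $\gamma>0$, and a set $\cB$ containing at most a fraction $\zeta$ of the words of length $2n_0+1$, with the following property. If two sequences $x,x'$ have restrictions to $I_t$ outside $\cB$, and $(px)_t\ne(px')_t$, then~\eqref{eq:separate} holds.

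By shift invariance, take $t=0$. Choose a compact set $\cK\subseteq\cE$ of measure at least $1-\zeta$. Let $\cB_n$ be the set of words on $[-n,n]$ that are not restrictions of elements of $\cK$. It contains at most a fraction $\zeta$ of all such words.

Suppose that the claim fails for $(n_0,\gamma,\cB)=(n,1/n,\cB_n)$ for all large $n$. A subsequence of the counterexamples converges to a pair $x,x'\in\cK$ with $(px)_0\ne(px')_0$. Taking marginals can only increase $\BC$. By continuity, $\BC(W_x^I,W_{x'}^I)=1$ for every finite interval $I$. Thus $W_x=W_{x'}$, which contradicts identifiability.

Call an inner position $t$ \emph{bad for $x$} if the restriction of $x$ to $I_t$ lies in $\cB$. We fix $\zeta$ in Step 5. Let $j\ge k_0$ be a constant with $2^j>2n_0$.

\step{Step 2: Count the words $pg$ by weight}
Multiplication by the indicator of a subcube embeds $\RM(r+i-k,m-k)$ in $\RM(r+i,m)$ and preserves weights. So, for fixed $i$, the bound~\eqref{eq:enum} holds for all these shorter codes. It also holds for their cosets, by Poisson summation, because $c\mapsto\theta^{|c|}$ has a nonnegative Fourier transform.

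Now expose $pg$, for $g\in\cC_m$, one cell at a time in order of increasing level. By Lemma~\ref{lem:levels}, the values on earlier cells confine the values on a cell of level $k$ to a coset of $\RM(r-k+k_0+1,m-k)$. There are $O(m)$ cells, and $g\mapsto pg$ is injective. Therefore
\begin{equation}\label{eq:penum}
\sum_{g\in\cC_m}\theta^{|pg|}\le2^{O(m)} .
\end{equation}

\step{Step 3: Select one residue class}
For nonzero $g\in\cC_m$, split the support of $pg$ into residue classes modulo $2^j$. If the residues $e,\dots,2^j-1$ carry at least half of the weight, let $T(g)$ be the largest of their parts. Otherwise, let $T(g)$ be the largest part among the residues $0,\dots,e-1$. In both cases, Lemma~\ref{lem:levels} gives
\begin{equation}\label{eq:Tsize}
|T(g)|\ge2^{-j-1}|pg|\ge2^{m/3}.
\end{equation}

In the first case, $T(g)$ is the support of a word of $\RM(r,m-j)$ placed in one of $2^j$ classes. In the second case, $|pg|\le2e|T(g)|$. By Step 2, the number of distinct sets $T(g)$ of size $\tau$ is therefore at most
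\begin{equation}\label{eq:Tcount}
2^{O(m)}\,\theta^{-(2e+1)\tau}.
\end{equation}
The base of the exponential in $\tau$ does not depend on $j$ or $\zeta$.

\step{Step 4: Bound the probability of many bad positions}
Let $A$ be a set of inner positions in one residue class modulo $2^j$. We claim that
\begin{equation}\label{eq:allbad}
\Pr(\text{all of $A$ is bad for }X)\le\zeta^{(R/2)^3|A|}.
\end{equation}

In this step, phases and blocks are taken modulo $2^j$. The code $\cC_m$ contains every word whose $2^j$ phases all lie in $\RM(r-j,m-j)$. The latter code has rate at least $R/2$. By averaging over the translates of an information set, every subset of $\F_2^{m-j}$ has an independent subset of relative size at least $R/2$.

Apply this three times. We obtain $A'\subseteq A$, with $|A'|\ge(R/2)^3|A|$, such that for each $i\in\{-1,0,1\}$ the set
\[
\{w+i:\ w\text{ is the block of an element of }A'\}
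\]
is independent for $\RM(r-j,m-j)$. The windows $I_t$ with $t\in A'$ are disjoint. Each meets a given phase at most once, in block $w+i$, where $i$ depends only on that phase. Hence the bits of $X$ on these windows are i.i.d.\ uniform, which proves~\eqref{eq:allbad}.

\step{Step 5: Take a union bound}
Let $\cT_m$ consist of the words $x$ of the coset such that, for every nonzero $g\in\cC_m$, at most $|T(g)|/4$ positions of $T(g)$ are bad for $x$. A set of size $\tau$ has $2^\tau$ subsets, so \eqref{eq:Tsize}--\eqref{eq:allbad} give
\[
\Pr(X\notin\cT_m)\le2^{O(m)}\!\!\sum_{\tau\ge2^{m/3}}\!\!\big(2\,\theta^{-(2e+1)}\zeta^{R^3/32}\big)^\tau .
\]
Choose $\zeta$, depending only on $R$ and $e$, so that the base is at most $1/2$. Then the bound tends to zero.

Let $x,x'\in\cT_m$ be distinct, and put $g=x+x'$. The set $T(g)$ has at least $|T(g)|/2-2^{h+1}\ge|T(g)|/4$ inner positions that are bad for neither word. At each of them $(px)_t\ne(px')_t$, so~\eqref{eq:separate} holds by Step 1. The lemma follows with $\kappa=2^{-j-3}$. \hfill$\square$

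\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Part (a)}

Let the channel be identifiable through $p$, and take $S_0$ uniform on $\cS$. It suffices to show that the MAP error probability vanishes in this setting. The error probability of the same decoder from any fixed initial state is at most $|\cS|$ times as large.

Draw $X'$ from the posterior law of $X$ given $Y$, conditionally independently of $X$. The MAP error probability is at most $\Pr(X'\ne X)$. Take $\omega$ from Proposition~\ref{prop:recover}, independent of $(X,X',Y)$. The law of $(X,X',Y,\omega)$ is unchanged when $X$ and $X'$ are swapped.

\step{Step 1: Admissible pairs}
For distinct words $x,x'$ of the coset, put $\Delta=|p(x+x')|$. Lemma~\ref{lem:levels} gives $\Delta\ge2^{m/3}$. Call a mark \emph{isolated} if no other mark lies within $2\lambda$ of it. Let $D(x,x')$ be the set of isolated marks at inner positions that satisfy~\eqref{eq:separate}.

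Given $\omega$ and $Y^\circ$, call a pair of distinct words $(x,x')$ \emph{admissible} if:
\begin{enumerate}
\item[(A1)] $\Dec(\omega,Y^\circ,(px)_G)=x$, and likewise for $x'$;
\item[(A2)] $p(x+x')$ has at most $\Delta/m^8$ ones in $G$;
\item[(A3)] $|D(x,x')|\ge\Delta/m^6$.
\end{enumerate}
We claim that, with probability $1-o(1)$, either $X=X'$ or $(X,X')$ is admissible.

Condition (A1) fails with probability at most $2\eta$, by Proposition~\ref{prop:recover} and the symmetry between $X$ and $X'$.

For the other two conditions, fix $(X,X')=(x,x')$ with $x\ne x'$. This does not change the law of $\omega$. The expected number of ones of $p(x+x')$ in $G$ is at most $\eta\Delta+2^{h+1}$. By Markov's inequality, (A2) fails with probability at most $m^8(\eta+2^{h+1-m/3})=o(1)$.

For (A3), we may assume that $x,x'\in\cT_m$. From the positions provided by Lemma~\ref{lem:separate}, select at least $\kappa\Delta/(4\lambda+1)$ that are more than $4\lambda$ apart. Each is an isolated mark with probability at least $q(1-4\lambda q)\ge q/2$, and these events are independent. Their number has mean $\Omega(\Delta/m^5)$. By Chebyshev's inequality, (A3) fails with probability $o(1)$, uniformly in the pair. This proves the claim.

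\step{Step 2: Compare the two words on the withheld windows}
Write $x'\succeq x$ if
\[
\prod_{t\in D(x,x')}W_{x'}^{I_t}(Y_{I_t})\ \ge\prod_{t\in D(x,x')}W_x^{I_t}(Y_{I_t}).
\]
Admissibility and the set $D(x,x')$ are symmetric in the two words, and at least one of $x'\succeq x$ and $x\succeq x'$ always holds. Swapping $X$ and $X'$ therefore gives
\begin{multline}\label{eq:swap}
\Pr\big((X,X')\text{ is admissible}\big)\\
\le2\,\Pr\big(\exists x':\ (X,x')\text{ is admissible and }x'\succeq X\big).
\end{multline}

\step{Step 3: Take a union bound over competitors}
Fix $X=x$ and $\omega$. The maximal intervals that make up $Y^\circ$, and the windows $I_t$ around the isolated inner marks, are separated by gaps of length at least $\lambda$. By Lemma~\ref{lem:decouple}, at a cost of $NK\rho^\lambda=o(1)$ we may assume that the blocks $Y_{I_t}$ have laws $W_x^{I_t}$ and are independent of each other and of $Y^\circ$.

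Now fix $Y^\circ$ as well. This fixes the set of $x'$ for which $(x,x')$ is admissible. By (A1), such an $x'$ is determined by the restriction of $p(x+x')$ to $G$. By (A2), the number of them with a given value of $\Delta$ is at most
\[
(N+1)^{\Delta/m^8}\le\exp(\Delta/m^7).
\]
By the Bhattacharyya bound and (A3), each satisfies $x'\succeq x$ with probability at most $(1-\gamma)^{\Delta/m^6}$. Hence the right side of~\eqref{eq:swap} is at most
\[
o(1)+2\sum_{\Delta\ge2^{m/3}}\exp\Big(\frac{\Delta}{m^7}-\frac{\gamma\Delta}{m^6}\Big)=o(1).
\]
Together with Step 1, this gives $\Pr(X'\ne X)\to0$.

\subsection{Parts (b) and (c)}

We regard the scrambler as part of the channel. The new channel has input $c_t$. Its output is $(Y_t,\beta_t)$ in part (b) and $(Y_t,a_t,\beta_t)$ in part (c), where its state also stores $c_{t-1}$.

The new channel is an IFSC: two copies with the same input and scrambler bits feed the same symbols to the original channel after the first step. Its symmetric capacity is $C$, because for fixed scrambler bits the map from $c$ to $X$ is a bijection. By part (a), it suffices to show that the new channel is identifiable. Denote its two-sided laws by $\widetilde W_c$, and let
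\[
\cN=\{g\in\F_2^{\Z}:\ W_{x+g}=W_x\text{ for all }x\}.
\]
This is a closed, shift-invariant subgroup of $\F_2^{\Z}$.

\step{Achievability in (b)}
If $\widetilde W_c=\widetilde W_{c'}$, then $W_{c+\beta}=W_{c'+\beta}$ for almost every $\beta$. The law of $\beta$ has full support, so by continuity this holds for every $\beta$. Thus $c+c'\in\cN$.

The channel is not complement-blind, so $\one\notin\cN$. Since $\cN$ is closed, its projection to some finite interval is a subspace that omits the all-ones word. Hence some finite parity check vanishes on $\cN$ but not on $\one$. After a shift, this check has the form $g\mapsto(pg)_0$ for an odd parity $p$. Therefore $(pc)_0=(pc')_0$, as required.

\step{Converse in (b)}
Let the channel be complement-blind and $S_0\sim\pi$. Averaging $W_x$ over uniform past inputs shows that complementary words of length $N$ have the same output law. Every coset of $\cC_m$ is closed under complementation, so each code bit is uniform given $Y$. In particular, every decoder has block-error probability at least $1/2$ from some initial state.

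\step{Part (c)}
Suppose that $\widetilde W_c=\widetilde W_{c'}$, and put $g=c+c'$. As above, the sequence $(g_t+a_tg_{t-1})_t$ belongs to $\cN$ for every choice of $a$. If $g_{t-1}=1$ for some $t$, compare two choices of $a$ that differ only at $t$. This shows that $\cN$ contains the unit vector at $t$. By shift invariance and closedness, $\cN=\F_2^{\Z}$. Then the output is independent of the input, which contradicts $C>0$. Hence $c=c'$, and the new channel is identifiable through $p=(1)$.

\subsection{Part (d)}

\step{Lower bound}
If $R<C$, apply Proposition~\ref{prop:recover} with $p=(1)$. By Fano's inequality,
\[
H(X|Y)=H(X|Y,\omega)\le\E|G|+1+\eta N=o(N),
\]
uniformly over cosets. Thus $I(X;Y)/N\to R$.

If $R\ge C>0$, take RM subcodes whose rates tend to some $R_1\in(0,C)$. Let $Q$ be the coset of the subcode that contains $X$. The case just proved gives
\[
I(X;Y)\ge I(X;Y|Q)=(R_1-o(1))N .
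\]
Now let $R_1$ increase to $C$. If $C=0$, the lower bound is trivial.

\step{Upper bound}
Cut $[N]$ into intervals $A_i=[ib,(i+1)b)$, where $b$ is a fixed power of two. Revealing the states at their endpoints and using the chain rule gives
\[
I(X;Y)\le\sum_i I\big(X_{A_i},S_{ib};\,Y_{A_i},S_{(i+1)b}\big).
\]
Any $\lambda+b$ consecutive inputs are i.i.d.\ uniform, since $\lambda+b<2^{r+1}$. So, when $ib\ge\lambda$, the law of the four variables in the $i$th term is within $K\rho^\lambda$ of their stationary law. Under the stationary law, this term is at most $I(X_0^{b-1};Y_0^{b-1})+2\log_2|\cS|$. The terms with $ib<\lambda$ contribute $o(N)$.

Divide by $N$, and let first $m$ and then $b$ tend to infinity. This gives $\limsup I(X;Y)/N\le C$. If $R>C$, Fano's inequality then rules out reliability. \hfill$\square$

\end{document}
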